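\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\title{Geodesic continued fractions for arithmetic groups and their periodicity:
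the case of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every arithmetic group and every real flag variety on which it acts, we construct a
convergent geodesic continued fraction and prove Lagrange's theorem for it. There is no
condition on the rank of the group or of the unit groups that occur. For example, over any
number field we obtain an expansion of a single number that is eventually periodic exactly
for the relative quadratic irrationals. On the full flag variety we also obtain a Gauss map
without memory, a version of Serret's theorem, and generators of the whole unit group.
\end{abstract}

\section{Introduction}

Let $F\subset\R$ be a number field. One case of the construction in this paper writes every
$\alpha\in\R\setminus F$ as a continued fraction
\begin{equation}\label{CF}
\alpha=b_1-\cfrac{1}{b_2-\cfrac{1}{b_3-\cdots}},\qquad b_i\in\cO_F,
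\end{equation}
which converges in a regularized sense. The $b_i$ are produced in finite blocks, and the
expansion is eventually periodic if and only if $\alpha$ is quadratic over $F$. The signature
of $F(\alpha)$ is arbitrary, and no conjugate of $\alpha$ is used. See Example~\ref{exF}.

Geometrically, Lagrange's theorem holds because a geodesic ending at a real quadratic
irrational is asymptotic to a closed geodesic of the modular curve. Bekki \cite{B17,B22}
carried this argument over to extensions of number fields whose relative unit group has rank
one. In \cite{B22} he does so on the Shimura curve of the $(2,3,7)$-triangle group, and shows
that only one endpoint of the geodesic matters. His stated goal is a Lagrange theorem beyond
real quadratic fields. We remove the restriction to rank one.

In higher rank the closed geodesic is replaced by a compact torus, around which the geodesic
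in general winds without closing up. Already for a basis of a totally real cubic field, no
periodic expansion can stay at bounded distance from Hermite's geodesic: its period would be a
unit $\ne\pm1$ with two conjugates of equal absolute value. So one has to leave the geodesic.
But the errors made in doing so may carry the expansion away from the torus, whose position
the algorithm does not know.

We proceed as follows. Let $\Gamma$ be an arithmetic subgroup of a semisimple group $G$, let
$X$ be the symmetric space, and let $\xi$ be a point of a flag variety $G/Q$. We move on a
discrete $\Gamma$-invariant subset of $X$. From the current point we look along the geodesic
towards $\xi$ between the times $j$ and $2j$, and go to the nearby point of \emph{least
distortion}. On projective space this is the most nearly conformal step. Call this map $T_j$.

Suppose that $\xi$ comes from an anisotropic torus. Its units provide steps of arbitrarily
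small distortion when $j$ is large, so the step chosen has small distortion too. It therefore
hardly changes the distance to the torus. That distance takes a discrete set of values, so it
cannot cross a suitable gap, and the expansion is trapped in a finite set
(Proposition~\ref{trap}). Raising $j$ until a period persists gives a single algorithm.

\paragraph{Relation to earlier work}
Following a geodesic of quadratic forms is Hermite's idea \cite{H}. It was developed by
Lagarias \cite{L}, Beukers \cite{Be} and Bekki \cite{B17}. That algebraic numbers give only
finitely many reduced objects along such a path goes back to Hermite and to Minkowski's
criterion \cite{M}, and our Lemma~\ref{finite} is of this kind. Drouin \cite{D} characterizes
cubic vectors by the repetition of a complete quotient, and points out that for his algorithm
repetition does not give periodicity.

Lagrange's theorem is known for many algorithms on boundaries of rank one spaces; see Panti
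\cite{P}, Dani--Sahasrabudhe \cite{DS} and Lukyanenko--Vandehey \cite{LV}. The last paper
describes the periodic points as fixed points of loxodromic elements, and condition (iv) of
Theorem~\ref{main} is the counterpart in higher rank. For partial quotients in quadratic
fields see \cite{WD}. Karpenkov \cite{K1,K2} proved that his $\sin^2$-algorithm is periodic
for cubic fields of both signatures (see also Tagnon \cite{T}). That algorithm takes the
conjugate vectors as input, as do the Lagrange theorems for Klein sails \cite{GL}. Obtaining
units from cycles in a graph of reduced objects is the method of Voronoi and Buchmann
\cite{Bu}. Our rule for raising $j$ is the usual device of cycle detection, as in \cite{Br}.

\medskip
Our results are the following.
\begin{enumerate}[(1)]
\item For every $\Gamma$ and every $G/Q$, the expansion converges at every point
(Corollary~\ref{conv}). At an irrational point it is eventually periodic if and only if the
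point comes from an anisotropic torus (Theorem~\ref{main}). This includes the bases of all real
number fields and the quadratic irrationals over all number fields.
\item On the full flag variety, the same periodicity theorem holds for one Gauss map without
memory. This map has finitely many branches if $\Gamma$ is cocompact, for instance on every
compact quaternionic Shimura variety (Theorem~\ref{gauss}).
\item On the full flag variety, a finitely branching version of the algorithm satisfies
Serret's theorem, and its periods generate the entire unit group (Theorem~\ref{serret}).
\end{enumerate}
The results have limits. On a partial flag variety the single algorithm uses its earlier
digits, and we do not know whether one fixed $T_j$ would suffice. We give no explicit bound
for the $j$ that is needed. Jacobi's problem, on the periodicity of the Jacobi--Perron
algorithm itself, is not settled here.

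\section{Preliminaries on arithmetic groups}

Let $\mathbf G$ be a connected semisimple group over $\Q$, let $G=\mathbf G(\R)$, and let
$\Gamma\subset\mathbf G(\Q)$ be an arithmetic subgroup. Let $Q$ be the group of real points of
a proper parabolic $\R$-subgroup, and put $\cB=G/Q$. We call $\cB$ the \emph{full} flag variety
if $Q$ is minimal. For the structure theory used below see \cite{Bo,BJ}.

\subsection{The symmetric space}

Fix a Cartan involution $\theta$, with maximal compact subgroup $K$ and decomposition
$\fg=\mathfrak k\oplus\mathfrak p$. The Killing form and $\theta$ give an inner product on
$\fg$ and a metric $d$ of nonpositive curvature on $X=G/K$. Let $o$ be the base point. For
$Y\in\mathfrak p$ the operator norm of $\ad Y$ is at most $|Y|$, so
\begin{equation}\label{norm}
\|\Ad g^{\pm1}\|\le e^{d(o,go)}\qquad(g\in G).
\end{equation}

Write $Q=LN$, where $N$ is the unipotent radical and $L$ is the $\theta$-stable Levi subgroup.
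Let $\fa$ be the intersection of $\mathfrak p$ with the center of $\fl$, and put $A=\exp\fa$
and $K_L=K\cap L$. Then $L$ is the centralizer of $A$, we have $G=KQ$ and $K\cap Q=K_L$, and
$\fg=\fn\oplus\fl\oplus\theta\fn$ is an orthogonal, $L$-invariant decomposition. If $Q$ is
minimal then $L=AK_L$.

For $Y\in\fa$ we write $Y\ge t$ if all eigenvalues of $\ad Y$ on $\fn$ are at least $t$. Fix
$H\in\fa$ with $H\ge1$, and put $a_t=\exp(tH)$.

For $m\in N$, let $|m|$ be the distance from $1$ to $m$ in the left invariant Riemannian metric
of $N$ given by the inner product on $\fn$. Closed balls are compact, and for $\ell\in L$
\begin{equation}\label{length}
|m^{-1}|=|m|,\qquad |mm'|\le|m|+|m'|,\qquad
|\ell^{-1}m\ell|\le\bigl\|\Ad\ell^{-1}|_{\fn}\bigr\|\,|m|.
\end{equation}
Every point of $X$ has the form $\ell mo$ with $\ell\in L$ and $m\in N$. The pair $(\ell,m)$ is
unique up to replacing it by $(\ell k,k^{-1}mk)$ with $k\in K_L$. Hence $\ell o$ and $|m|$ are
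continuous functions of the point.

A \emph{frame} of $(x,\xi)\in X\times\cB$ is an element $g\in G$ with $go=x$ and $gQ=\xi$. It
exists and is unique modulo $K_L$. For $Y\in\fa$ put
\[
x+_\xi Y=g\exp(Y)o .
\]
Thus $t\mapsto x+_\xi tH$ is a geodesic ray from $x$ towards $\xi$. The distance between two
such rays is convex in $t$. It is also bounded, because $a_{-t}qa_t$ is bounded for $q\in Q$
and $t\ge0$. Therefore
\begin{equation}\label{convex}
d(x+_\xi tH,\ y+_\xi tH)\le d(x,y)\qquad(t\ge0).
\end{equation}
Since $a_{-t}ma_t\to1$, letting $t\to\infty$ gives
\begin{equation}\label{proj}
d(\ell o,o)\le d(\ell mo,o)\qquad(\ell\in L,\ m\in N).
\end{equation}

\subsection{Special points}

\begin{dfn}
Let $\xi\in\cB$.
\begin{enumerate}[(1)]
\item $\xi$ is \emph{irrational} if no nontrivial $\Q$-split torus of $\mathbf G$ fixes it.
\item $\xi$ is \emph{special} if there are $g_*\in G$ and a $\Q$-anisotropic torus
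$\mathbf C\subset\mathbf G$ with $g_*Q=\xi$ and $g_*Ag_*^{-1}\subset\mathbf C(\R)$.
\item $\xi$ is an \emph{attracting fixed point} of $\gamma\in G$ if $\gamma\xi=\xi$ and all
eigenvalues of $\gamma$ on the tangent space $T_\xi\cB$ have absolute value less than $1$.
\end{enumerate}
\end{dfn}

For $SL_2(\Z)$ acting on $\PP^1(\R)$, the word irrational has its usual meaning and the special
points are the quadratic irrationals. If $\Gamma$ is cocompact, every point is irrational.

\begin{prop}\label{euler}
An irrational point that is an attracting fixed point of some $\gamma\in\Gamma$ is special.
\end{prop}

\begin{proof}
Call the point $\xi$. The semisimple part $\gamma_s\in\mathbf G(\Q)$ of $\gamma$ fixes $\xi$
and has the same eigenvalues on $T_\xi\cB$. A semisimple element of $Q$ is conjugate under $N$
to an element of $L$. So we can choose $g_*$ with $g_*Q=\xi$ and
$g_*^{-1}\gamma_sg_*\in L$. This element has no eigenvalue $1$ on $\theta\fn$, which is the
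tangent space, nor on its dual $\fn$.

Hence the connected centralizer $\mathbf Z$ of $\gamma_s$, a reductive $\Q$-group, is contained
in the Levi subgroup with real points $g_*Lg_*^{-1}$. The connected group $g_*Ag_*^{-1}$
commutes with $\gamma_s$ and with $\mathbf Z$, so it lies in the connected center $\mathbf C$
of $\mathbf Z$. This is a $\Q$-torus which fixes $\xi$. It is anisotropic because $\xi$ is
irrational.
\end{proof}

Let $\xi$ be special, and fix $g_*$ and $\mathbf C$. Put
\[
U=\Gamma\cap\mathbf C(\R),\qquad C=g_*^{-1}\mathbf C(\R)g_* .
\]
The group $C$ is abelian and contains $A$, so $C\subset L$ and $U$ fixes $\xi$. As $\mathbf C$
is anisotropic, $\mathbf C(\R)/U$ is compact; this is Dirichlet's unit theorem for tori
\cite{BH}. A one-parameter subgroup of a compact group returns to every neighborhood of the
identity with bounded gaps. So for every neighborhood $V$ of $1$ in $C$ and all large $j$,
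\begin{equation}\label{recur}
\text{there are $t\in[j,2j]$ and $v\in V$ with }\ g_*a_tvg_*^{-1}\in U .
\end{equation}

We measure the distance of $y=g_*\ell mo\in X$ from the torus by the two functions
\[
h(y)=|m|,\qquad D(y)=d(\ell o,Co).
\]
Both are $U$-invariant, and $D=0$ if $Q$ is minimal. They appear only in the proofs.

\begin{lem}\label{finite}
Let $\cN\subset X$ be $\Gamma$-invariant and locally finite. For every $R$, the set
$\{y\in\cN\mid h(y)\le R,\ D(y)\le R\}$ is a finite union of $U$-orbits.
\end{lem}

\begin{proof}
The set lies at bounded distance from $g_*Co=\mathbf C(\R)g_*o$, and hence at bounded distance
from $Ug_*o$.
\end{proof}

\section{Geodesic continued fraction for $\Gamma\backslash X$}

\subsection{Notation}

Fix $\rho\ge1$ and a locally finite $\Gamma$-invariant set $\cN\subset X$ containing $o$, such
that every point of $X$ is at distance less than $\rho$ from $\cN$. One can take the preimage
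of a maximal $1$-separated subset of $\Gamma\backslash X$. If $\Gamma$ is cocompact we take
$\cN=\Gamma o$ and $\rho$ large.

Choose an enumeration of $\cN$ and a set $\cN_0\ni o$ of representatives of
$\Gamma\backslash\cN$. For each point of $\cN$ fix one expression $\gamma x$ with
$\gamma\in\Gamma$ and $x\in\cN_0$. These pairs $(\gamma,x)$ will be our digits. Put
\[
\kappa=\max\{|m|\mid d(\ell mo,o)\le\rho\},
\]
and fix an integer $j_0\ge4\rho+3$.

\begin{dfn}\label{defstep}
Let $x,y\in\cN$, and let $g$ be a frame of $(x,\xi)$. We call $y$ a \emph{step from $x$ towards
$\xi$ of duration $t\ge j_0$} if
\begin{equation}\label{step}
y=g\lambda mo,\qquad\lambda=\exp(Y)\ell,\qquad Y\ge t,\qquad d(\ell o,o)\le\rho,\qquad
|m|\le\kappa+1,
\end{equation}
with $Y\in\fa$, $\ell\in L$ and $m\in N$. Its \emph{offset} is $|m|$, and its
\emph{distortion} is
\[
\delta=d(\lambda o,Ao)\le d(\ell o,o)\le\rho .
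\]
For an integer $j\ge j_0$, we call $y$ a \emph{$j$-step} if its offset is at most $\kappa+1/j$
and one can take $Y=tH$ with $t\in[j,2j]$. A \emph{chain} towards $\xi$ is a sequence in which
each point is a step from the preceding one towards $\xi$.
\end{dfn}

These notions do not depend on the frame, and they are $\Gamma$-equivariant. The offset and the
distortion depend only on $x$, $y$ and $\xi$. By \eqref{proj}, if $Y\ge t\ge j_0$ then every
point of $\cN$ within $\rho$ of $x+_\xi Y$ is a step of duration $t$ and offset at most
$\kappa$. In particular $j$-steps exist. They lie in a bounded set, so there are finitely many.

By \eqref{norm} and \eqref{length}, the element $\lambda$ in \eqref{step} satisfies
\begin{equation}\label{contract}
|\lambda^{-1}m'\lambda|\le e^{\rho-t}|m'|\le\tfrac12|m'|\qquad(m'\in N).
\end{equation}
We compose steps by means of the identity
\begin{equation}\label{compose}
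\ell_0m_0\cdot\lambda m=(\ell_0\lambda)\cdot(\lambda^{-1}m_0\lambda)m .
\end{equation}

\subsection{The algorithm}

\begin{dfn}[The map of least distortion]
A \emph{state} is a pair $(x,\xi)\in\cN_0\times\cB$. Let $j\ge j_0$. Among the $j$-steps from
$x$ towards $\xi$, let $\gamma x'$ be the one of least distortion, taking the first in the
enumeration if there is a tie. Put
\[
T_j(x,\xi)=(x',\gamma^{-1}\xi),
\]
and call $(\gamma,x')$ the \emph{digit} of $(x,\xi)$. The \emph{$T_j$-expansion} of $\xi$ is
the sequence of digits along the orbit of $(o,\xi)$.
\end{dfn}

If $\Gamma$ is cocompact, $T_j$ is a map of $\cB$ with finitely many branches, each given by an
element of $\Gamma$. For a sequence of digits $(\gamma_k,x_k)_{k\ge1}$ attached to $\xi$, we
put $x_0=o$ and
\[
B_k=\gamma_1\cdots\gamma_k,\qquad y_k=B_kx_k,\qquad\xi_k=B_k^{-1}\xi .
\]
The $\xi_k$ are the complete quotients. If $(x_{k+1},\xi_{k+1})=T_j(x_k,\xi_k)$ with digit
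$(\gamma_{k+1},x_{k+1})$, then $y_{k+1}$ is a $j$-step of least distortion from $y_k$ towards
$\xi$.

\begin{dfn}[Geodesic continued fraction]\label{algo}
Let $\xi\in\cB$. Its digits are produced in stages $j=j_0,j_0+1,\dots$. Suppose that $k$ digits
precede stage $j$.
\begin{itemize}
\item Put $t=j+d(o,y_k)$, and let $z$ be the first point of $\cN$ within $\rho$ of $o+_\xi tH$.
Define the next digit by $B_k^{-1}z=\gamma_{k+1}x_{k+1}$, so that $y_{k+1}=z$.
\item Iterate $T_j$ from $(x_{k+1},\xi_{k+1})$, and append its digits $w_1,w_2,\dots$. End the
stage at the first $i$ for which the word $w_{j+1}\cdots w_i$ has no period $\le j$.
\end{itemize}
Here a word has period $p$ if any two of its letters at distance $p$ agree. A stage may go on
forever. The resulting sequence is the \emph{geodesic continued fraction expansion} of $\xi$.
\end{dfn}

Each digit is found by testing finitely many inequalities between distances. The only input is
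the point $\xi$.

\subsection{Convergence}

Let $W=\bigwedge^{\dim\fn}\fg$, and let $e\in W$ be a unit vector spanning
$\bigwedge^{\dim\fn}\fn$. Since $Q$ is the normalizer of $\fn$, the map $gQ\mapsto\R ge$ embeds
$\cB$ in $\PP(W)$. For $y=so\in X$, the image under $s$ of the unit ball of $W$ is an ellipsoid
that depends only on $y$. Let $p(y)\in\PP(W)$ be the direction of a longest axis. We call
$p(y_k)$ the $k$-th \emph{convergent}. It depends only on the first $k$ digits.

\begin{prop}\label{chain}
Let $z_0,\dots,z_n$ be a chain towards $\xi$ with total duration $\tau$, and let $g$ be a frame
of $(z_0,\xi)$. Then $z_n=g\lambda mo$, where $|m|\le2\kappa+2$ and $\lambda\in L$ expands
every vector of $\fn$ by a factor at least $e^{\tau/2}$. The angle between $p(z_n)$ and $\xi$
is $O(e^{-\tau/2})$, with a constant depending only on $z_0$ and the fixed data.
\end{prop}

\begin{proof}
By \eqref{compose}, \eqref{contract} and induction, we have $z_n=g\lambda mo$ with
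$|m|\le2\kappa+2$, where $\lambda$ is a product of $n$ elements $\exp(Y)\ell$ as in
\eqref{step}. By \eqref{norm}, the singular values of $\Ad\lambda$ are at least
$e^{\tau-n\rho}$ on $\fn$, and at most $e^{n\rho}$ on $\fl\oplus\theta\fn$. Since
$\tau\ge4n\rho$, we have $\tau-2n\rho\ge\tau/2$. This proves the first assertion.

It also shows that $\lambda$, which preserves $\R e$ and $e^\perp$, has norm at most
$e^{-\tau/2}\|\lambda e\|$ on $e^\perp$. The element $m$ fixes $e$ and lies in a fixed compact
set. So the image of the unit ball under $\lambda m/\|\lambda e\|$ contains $\pm e$ and lies
within $O(e^{-\tau/2})$ of $\R e$. Now apply $g$, whose norm and inverse norm depend only on
$z_0$.
\end{proof}

\begin{cor}\label{conv}
An infinite chain goes towards only one point of $\cB$. For every $\xi\in\cB$, the convergents
of the geodesic continued fraction expansion, and of each $T_j$-expansion, tend to $\xi$.
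\end{cor}

\begin{proof}
Only the case of Definition~\ref{algo} needs comment. The $i$-th point produced in stage $j$ is
the end of a chain from $o$ towards $\xi$ of total duration at least $ij$. This tends to
infinity along the expansion.
\end{proof}

\subsection{Periodicity}

\begin{thm}[Lagrange's theorem for $\Gamma\backslash X$]\label{main}
Let $\xi\in\cB$ be irrational. The following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The point $\xi$ is special.
\item The $T_j$-expansion of $\xi$ is eventually periodic for all sufficiently large $j$.
\item The geodesic continued fraction expansion of $\xi$ is eventually periodic.
\item The point $\xi$ is an attracting fixed point of an element of $\Gamma$.
\end{enumerate}
If one of these expansions has eventual period $l$, then for all large $k$ we have
$\xi_{k+l}=\xi_k$, and $B_{k+l}B_k^{-1}$ is an element as in {\rm (iv)}.
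\end{thm}

In the next two lemmas and the proposition after them, $\xi$ is special, and $g_*$, $C$, $U$,
$h$, $D$ are as in Section~2.2.

\begin{lem}\label{ineq}
Let $y$ be a step from $x$ towards $\xi$ with duration $t$, offset $\mu$ and distortion
$\delta$. Then
\[
h(y)\le\mu+e^{\rho-t}h(x),\qquad D(y)\le D(x)+\delta .
\]
\end{lem}

\begin{proof}
Write $x=g_*\ell_0m_0o$ and use the frame $g=g_*\ell_0m_0$ in \eqref{step}. The first
inequality follows from \eqref{compose} and \eqref{contract}. Every $a\in A$ is central in $L$
and lies in $C$. Hence
\[
D(y)=d(\ell_0\lambda o,Co)\le d(\ell_0\lambda o,\ell_0ao)+d(a\ell_0o,Co)
=d(\lambda o,ao)+D(x).
\]
Take the infimum over $a$.
\end{proof}

\begin{lem}\label{return}
Let $R\ge0$ and $0<\eta\le1$. For all sufficiently large $j$, every $x\in\cN$ with
$h(x)\le\kappa$ and $D(x)\le R$ admits a $j$-step towards $\xi$ of distortion at most $\eta$.
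\end{lem}

\begin{proof}
Choose a neighborhood $V$ of $1$ in $C$ whose elements move every point of the closed ball of
radius $R+1$ about $o$ by at most $\eta$. As $C$ is abelian, the same holds on every
$C$-translate of this ball. Take $t\in[j,2j]$, $v\in V$ and $u=g_*a_tvg_*^{-1}\in U$ as in
\eqref{recur}. We show that $ux\in\cN$ is the required step.

Write $x=g_*\ell_0m_0o$, and put
\[
g=g_*\ell_0m_0,\qquad\ell=\ell_0^{-1}v\ell_0,\qquad\lambda=a_t\ell .
\]
Since $D(x)\le R$, we have $d(\ell o,o)=d(v\ell_0o,\ell_0o)\le\eta\le\rho$. Moreover
\[
ux=g_*\ell_0\lambda m_0o=g\lambda mo,\qquad\text{where } m=(\lambda^{-1}m_0^{-1}\lambda)m_0 .
\]
By \eqref{contract}, $|m|\le\kappa(1+e^{\rho-j})$, which is at most $\kappa+1/j$ for large $j$.
So $ux$ is a $j$-step. Its distortion is at most $d(\ell o,o)\le\eta$.
\end{proof}

For $y\in\cN$, the \emph{states over $y$} are the pairs $(x,B^{-1}\xi)$ with $B\in\Gamma$,
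$x\in\cN_0$ and $Bx=y$. There are finitely many, because $\Gamma$ acts on $X$ with finite
stabilizers. Since $U$ fixes $\xi$, they depend only on the orbit $Uy$.

\begin{prop}\label{trap}
For every $R\ge0$ there are $j_1$ and $M$ with the following property. If $j\ge j_1$, and
$z\in\cN$ satisfies $h(z)\le R$ and $D(z)\le R$, then the $T_j$-orbit of any state over $z$ has
at most $M$ elements.
\end{prop}

\begin{proof}
Put
\[
E=\{y\in\cN\mid h(y)\le\kappa,\ D(y)\le R+\rho\}.
\]
By Lemma~\ref{finite}, the pair $(h,D)$ takes on $\cN$ only finitely many values in any bounded
region. So there is $\eta\in(0,1]$ such that
\begin{equation}\label{gap}
y\in\cN,\quad h(y)\le\kappa+\eta,\quad D(y)\le R+\rho+\eta\quad\Longrightarrow\quad y\in E .
\end{equation}
Choose $j_1$ so that, for all $j\ge j_1$, Lemma~\ref{return} applies with $R+\rho$ and $\eta$,
and
\[
1/j+e^{\rho-j}\max(R,\kappa)\le\eta .
\]

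The orbit consists of states over points $z=z_0,z_1,z_2,\dots$, each of which is a $j$-step of
least distortion from the preceding one towards $\xi$. The first step has distortion at most
$\rho$. So Lemma~\ref{ineq} and \eqref{gap} give $z_1\in E$.

Suppose that $z_i\in E$. By Lemma~\ref{return}, some $j$-step from $z_i$ has distortion at most
$\eta$. By minimality, so has $z_{i+1}$. Lemma~\ref{ineq} now gives
\[
h(z_{i+1})\le\kappa+1/j+e^{\rho-j}\kappa\le\kappa+\eta,\qquad D(z_{i+1})\le R+\rho+\eta .
\]
By \eqref{gap}, $z_{i+1}\in E$.

Thus $z_i\in E$ for all $i\ge1$. By Lemma~\ref{finite} there are finitely many states over
points of $E$, and $E$ does not depend on $j$. Let $M$ be their number plus one.
\end{proof}

The converse direction rests on the next lemma, in which $\xi$ is arbitrary.

\begin{lem}\label{converse}
Suppose that $(\gamma_{k+l},x_{k+l})=(\gamma_k,x_k)$ for all $k\ge k_0$, where $l\ge1$, and
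that $(y_k)_{k\ge k_0}$ is a chain towards $\xi$. Then for $k\ge k_0$ we have
$\xi_{k+l}=\xi_k$, and $\xi$ is an attracting fixed point of $B_{k+l}B_k^{-1}$.
\end{lem}

\begin{proof}
The sequences $(B_k^{-1}y_{k+i})_{i\ge0}$ and $(B_{k+l}^{-1}y_{k+l+i})_{i\ge0}$ coincide. They
are chains towards $\xi_k$ and $\xi_{k+l}$ respectively. So these two points are equal by
Corollary~\ref{conv}.

Hence $\gamma=B_{k+l}B_k^{-1}$ fixes $\xi$ and sends $y_k$ to $y_{k+l}$. If $g$ is a frame of
$(y_k,\xi)$, then $\gamma g$ is a frame of $(y_{k+l},\xi)$. So $g^{-1}\gamma g=\lambda mk'$,
with $\lambda$ and $m$ as in Proposition~\ref{chain} and $k'\in K_L$. An element of $Q$ has the
same eigenvalues on $\fn$ as its component in $L$. Here that component is $\lambda k'$, which
expands every vector of $\fn$. The tangent space of $\cB$ at the point $Q$ is dual to $\fn$, so
$\xi$ is attracting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
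Proposition~\ref{trap} with $z=o$ gives (i)$\Rightarrow$(ii). Lemma~\ref{converse} gives
(ii)$\Rightarrow$(iv), and Proposition~\ref{euler} gives (iv)$\Rightarrow$(i).

We prove (i)$\Rightarrow$(iii). The first point $z$ of any stage is a step from $o$ of offset
at most $\kappa$. By Lemma~\ref{ineq}, $h(z)\le\kappa+h(o)$ and $D(z)\le D(o)+\rho$. So
Proposition~\ref{trap} applies to all stages with the same $R$. If a stage $j\ge\max(j_1,M)$ is
reached, then $w_{j+1}w_{j+2}\cdots$ has a period at most $M\le j$, and this stage never ends.
So in any case some stage $j$ is infinite. In that stage some $p\le j$ is a period of
infinitely many of the words $w_{j+1}\cdots w_i$, and hence of the infinite word.

We prove (iii)$\Rightarrow$(iv). Let $l$ be the eventual period. A stage $j\ge l$ which starts
after the preperiod never ends. So there is a last stage. Its points form a chain towards
$\xi$, and Lemma~\ref{converse} applies. That lemma also gives the final assertion of the
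theorem.
\end{proof}

\subsection{The full flag variety}

In this subsection $Q$ is minimal. All distortions then vanish, and the parameter $j$ is not
needed. We can also dispense with the coordinate $x\in\cN_0$.

We use the following theorem of Tomanov and Weiss \cite[Theorem~1.3]{TW}: there is a compact
subset of $\Gamma\backslash G$ which meets every orbit of a maximal $\R$-split torus. So we may
suppose $\rho$ chosen so large that every flat $gAo$ contains a point at distance less than
$\rho$ from $\Gamma o$. Fix an enumeration of $\Gamma$.

\begin{dfn}[The Gauss map]
For $\xi\in\cB$, let $\gamma$ be the first element of $\Gamma$ such that
$d(\gamma o,\,o+_\xi Y)<\rho$ for some $Y\ge j_0$, if there is one. Put
$T\xi=\gamma^{-1}\xi$, with digit $\gamma$.
\end{dfn}

\begin{thm}[Lagrange's theorem without memory]\label{gauss}~
\begin{enumerate}[$(1)$]
\item All iterates of $T$ are defined at almost every point and at every special point. An
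infinite $T$-expansion of $\xi$ converges to $\xi$ exponentially fast. If $\Gamma$ is
cocompact, then $T$ is defined everywhere and has finitely many digits.
\item An irrational point has an infinite, eventually periodic $T$-expansion if and only if it
is special. For special $\xi$, the $T$-orbits of all the points of $\Gamma\xi$ fall into
finitely many cycles.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose that $\xi=gQ$ and that $\Gamma ga_{t_i}\to\Gamma g$ for some $t_i\to\infty$. The
set of such $\xi$ is $\Gamma$-invariant. It contains the special points by \eqref{recur}. It
has full measure by Poincar\'e recurrence, since $\Gamma\backslash G$ has finite volume
\cite{BH}.

Choose $Y_0\in\fa$ with $d(g\exp(Y_0)o,\Gamma o)<\rho$, and write $o=g\exp(Y_1)mo$ with
$Y_1\in\fa$ and $m\in N$. For $Y=Y_0-Y_1+t_iH$ we have
\[
o+_\xi Y=ga_{t_i}\exp(Y_0)\,\bigl(\exp(-Y)\,m\exp(Y)\bigr)o .
\]
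The factor in brackets tends to $1$. So for large $i$ this point is at distance less than
$\rho$ from $\Gamma o$, and $Y\ge j_0$. Thus $T\xi$ is defined.

The points $B_ko$ form a chain towards $\xi$, so convergence follows from
Proposition~\ref{chain}. If $\Gamma$ is cocompact, some element of a fixed finite subset of
$\Gamma$ always qualifies, with $Y=j_0H$. So the digit lies in a fixed initial segment of the
enumeration.

(2) Let $\xi$ be special and $\beta\in\Gamma$, and expand $\beta^{-1}\xi$. The points
$z_k=\beta B_ko$ form a chain towards $\xi$ with offsets at most $\kappa$. By Lemma~\ref{ineq},
$h(z_{k+1})\le\kappa+h(z_k)/2$. So $h(z_k)\le2\kappa+1$ for large $k$, while $D=0$. The pair
$(o,T^k\beta^{-1}\xi)$ is a state over $z_k$. By Lemma~\ref{finite}, it eventually lies in a
finite set that does not depend on $\beta$. The converse follows from Lemma~\ref{converse} and
Proposition~\ref{euler}.
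\end{proof}

\paragraph{The whole unit group}
One period gives one element of the stabilizer $\Gamma_\xi$. To obtain all of $\Gamma_\xi$ we
let the algorithm branch. Put $J=j_0H$. For $x,y\in\cN$ write $x\to_\xi y$ if
\[
d(y,\ x+_\xi J)\le2\rho+2 .
\]
The arrows $[x,\xi]\to[y,\xi]$ make $\Gamma\backslash(\cN\times\cB)$ a directed graph. The
number of arrows leaving each vertex is finite and positive.

\begin{thm}[Serret's theorem and units]\label{serret}~
\begin{enumerate}[$(1)$]
\item Two vertices $[x,\xi]$ and $[x',\xi']$ have a common descendant if and only if
$\xi'\in\Gamma\xi$.
\item Let $\xi$ be special. Every vertex $[x,\xi]$ has finitely many descendants. Among them
there is exactly one strongly connected component $\cR$ that no arrow leaves, and $\cR$ depends
only on $\Gamma\xi$.
\item Write $\cR=\{[r_1,\xi],\dots,[r_n,\xi]\}$. The finitely many $w\in\Gamma_\xi$ for which
$r_i\to_\xi wr_{i'}$ for some $i,i'$ generate $\Gamma_\xi$.
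\end{enumerate}
\end{thm}

\begin{proof}
We omit the subscript $\xi$ from $+$ and $\to$.

(1) Arrows preserve the orbit $\Gamma\xi$. So it suffices to find, for $x,x'\in\cN$ and one
$\xi$, a point that can be reached from both $x$ and $x'$.

Let $k\ge1$ and $Z\in\fa$ with $|Z|\le k$. We claim that every $y\in\cN$ within $\rho+1$ of
$x+(kJ+Z)$ can be reached from $x$ by $k$ arrows. Put $p_i=x+i(J+Z/k)$, $z_0=x$ and $z_k=y$.
For $0<i<k$ choose $z_i\in\cN$ within $\rho$ of $p_i$. By \eqref{convex},
\[
d(z_{i+1},z_i+J)\le d(z_{i+1},p_{i+1})+d(p_{i+1},p_i+J)+d(p_i+J,z_i+J)\le(\rho+1)+1+\rho .
\]
This proves the claim.

Now write $x'=g\exp(Z)mo$, where $g$ is a frame of $(x,\xi)$. The distance between $x'+kJ$ and
$x+(kJ+Z)$ tends to $0$ as $k\to\infty$. By the claim, for large $k$ any point of $\cN$ within
$\rho$ of $x'+kJ$ can be reached from both $x$ and $x'$.

(2) If $x\to y$, then by \eqref{proj} we have $y=g\exp(J)\ell mo$, where
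$d(\ell o,o)\le2\rho+2$ and $|m|$ is at most a fixed constant $\kappa'$. As in
Lemma~\ref{ineq},
\[
h(y)\le\kappa'+e^{2\rho+2-j_0}h(x)\le\kappa'+h(x)/2 .
\]
So $h$ is bounded on the descendants of $x$, and Lemma~\ref{finite} gives finiteness. A finite
directed graph has a strongly connected component that no arrow leaves. By (1), two such
components belonging to the same orbit $\Gamma\xi$ meet, so they are equal.

(3) Let $\Gamma'$ be the subgroup generated by these elements $w$. Suppose that there is a path
of positive length from $r_1$ to $vr_1$, with $v\in\Gamma_\xi$. Write its points as
$v_sr_{i_s}$ with $v_s\in\Gamma_\xi$, taking $v_s=1$ at the start and $v_s=v$ at the end. Every
$v_s^{-1}v_{s+1}$ is one of the generators, so $v\in\Gamma'$.

Let $u\in\Gamma_\xi$. By the proof of (1), there are paths of positive length from $r_1$ and
from $ur_1$ to a common point $y$. Since $[y,\xi]\in\cR$, there is a path from $y$ to $vr_1$
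for some $v\in\Gamma_\xi$. So there are paths from $r_1$ to $vr_1$ and from $r_1$ to
$u^{-1}vr_1$. Thus $v$ and $u^{-1}v$ lie in $\Gamma'$, and so does $u$.
\end{proof}

\subsection{Examples}

In each example we check that certain algebraic points are special, and that every irrational
attracting fixed point is one of them. Theorem~\ref{main} then identifies them with the
irrational points whose expansion is eventually periodic.

\begin{ex}[Quadratic irrationals over any number field]\label{exF}
Let $F$ be a number field with an archimedean place $\sigma$. Take
$\mathbf G=\Res_{F/\Q}SL_2$, $\Gamma=SL_2(\cO_F)$ and $\cB=\PP^1(F_\sigma)$, where $F_\sigma$
is $\R$ or $\C$. The irrational points are the $\alpha\in F_\sigma\setminus F$. The space $X$
is a product of hyperbolic planes and hyperbolic $3$-spaces. A step follows the geodesic to
$\alpha$ in the factor at $\sigma$. Its distortion is the distance it moves in the other
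factors.

If $E=F(\alpha)$ is quadratic over $F$, let $E$ act on $F^2$ through the basis $(\alpha,1)$.
The torus of elements of relative norm one is anisotropic. It splits at $\sigma$, where it
fixes $\alpha$. So $\alpha$ is special. Conversely, an irrational attracting fixed point of
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ satisfies the nontrivial
equation $c\alpha^2+(d-a)\alpha-b=0$.

Hence \emph{the expansion of $\alpha\in F_\sigma\setminus F$ is eventually periodic if and only
if $[F(\alpha):F]=2$}. The period gives a unit $c\alpha+d$ of relative norm one and infinite
order.

If $\sigma$ is real, then $F=\Q$ or $\cO_F^\times$ is infinite, so $\Gamma$ is generated by
elementary matrices \cite{V}. Write each element of $\Gamma$, once and for all, as a product of
matrices $\left(\begin{smallmatrix}b&-1\\1&0\end{smallmatrix}\right)$ with $b\in\cO_F$. This
turns the expansion into \eqref{CF}. By Proposition~\ref{chain}, the $\sigma$-component of
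$B_kx_k$ tends to $\alpha$. This is the regularized convergence meant in the introduction.
\end{ex}

\begin{ex}[Quaternionic Shimura varieties]
Let $\mathcal A$ be a quaternion division algebra over a totally real field $F$, split at
exactly $s\ge1$ real places. Let $\Gamma$ be the group of norm one units of an order $\cO$ of
$\mathcal A$. Then $\Gamma$ is cocompact, and $\cB=\PP^1(\R)^s$ is the full flag variety. As in
Example~\ref{exF}, the point $\xi=(\alpha_1,\dots,\alpha_s)$ is special exactly when it is
fixed by some $\omega\in\mathcal A\setminus F$. The elements of $\mathcal A$ which preserve the
line $\alpha_1$ then form a proper division subalgebra containing $\omega$, which must be
$F(\omega)$. So $\Gamma_\xi$ is the group of units of relative norm one in
$\cO\cap F(\omega)$, and it has rank $s$.

Theorem~\ref{gauss} gives a map of $\PP^1(\R)^s$ with finitely many branches whose eventually
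periodic points are exactly these $\xi$. Theorem~\ref{serret} gives generators of the relative
unit group. The setting of \cite{B22} is the case where $s=1$, $F=\Q(\cos(2\pi/7))$ and $\cO$
is the Hurwitz order.
\end{ex}

\begin{ex}[Bases of real number fields]\label{exP}
Take $\Gamma=SL_n(\Z)$ and $\cB=\PP^{n-1}(\R)$. A point is irrational exactly when its
coordinates are linearly independent over $\Q$. A point of $X$ is a Euclidean structure on
$\R^n$ up to scale. The distortion of a step is the distance between the conformal structures
that its two ends induce on $\R^n/\xi$.

Suppose that the coordinates of $\xi$ form a basis of a field $E\subset\R$ of degree $n$. Then
$E$ acts on $\Q^n$ with eigenline $\xi$. The norm one torus of $E$ is anisotropic. Its real
points contain the maps which multiply $\xi$ by $c^{n-1}$ and the complementary invariant
hyperplane by $c^{-1}$, for $c>0$. So $\xi$ is special.

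Conversely, let $\xi$ be an irrational attracting fixed point of $\gamma\in\Gamma$. Its
eigenvalue $\varepsilon$ is simple. If $f$ is the minimal polynomial of $\varepsilon$, then
$\ker f(\gamma)$ is a rational subspace containing $\xi$, so it is all of $\R^n$. Hence
$\varepsilon$ has degree $n$, and the coordinates of $\xi$ are proportional to a basis of
$\Q(\varepsilon)$.

Thus \emph{an irrational vector has an eventually periodic expansion exactly when it is
proportional to a basis of a real number field}, of any signature.
\end{ex}

\begin{ex}[Units of totally real fields]
Let $SL_n(\Z)$ act on the variety of full flags in $\R^n$. If a rational matrix has an
irreducible characteristic polynomial with only real roots, then a flag $\xi$ formed from its
eigenvectors is special, by the norm one torus of Example~\ref{exP}. Conversely, an element of
$\Gamma$ with an attracting fixed flag has distinct real eigenvalues. If its characteristic
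polynomial were reducible, the flag would be fixed by a nontrivial $\Q$-split torus.

So the Gauss map is eventually periodic at an irrational flag exactly when it is an eigenflag
of a totally real field $E$ of degree $n$. In that case the first line of $\xi$ is spanned by a
basis of a lattice in $E$, and $\Gamma_\xi$ is the group of norm one units preserving this
lattice. Theorem~\ref{serret} gives generators of this group, which has rank $n-1$.
\end{ex}

\end{document}
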